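\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\rlp}{\mathbb{R}_+^L}

\title{Goodness-of-fit and weak cycles: \\ a formula that restores GARP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lanier, and Quah show that consumption data with no cycle of strict revealed preferences can be made to satisfy GARP by arbitrarily small movements of the bundles along their budget planes. Every continuous goodness-of-fit index must therefore give such data a perfect score, and no index is both continuous and accurate. We give a shorter proof in which the perturbed bundles are written down in closed form and GARP follows from a single inequality. The proof needs neither an induction on the number of observations nor Afriat's Theorem.
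\end{abstract}

\section{Introduction}

By Afriat's Theorem (\citet{afriat67}, \citet{varian82}), a finite record of purchases is consistent with the maximization of a continuous and increasing utility function exactly when it obeys the generalized axiom of revealed preference (GARP). Since real data often fail this test, it is usual to report an index of how badly they fail. One would like the index to be \emph{continuous} in the data, and also \emph{accurate}, meaning that it is zero on the consistent datasets and on no others. The main result of \citet[Proposition 1]{clq} is that these two demands conflict, and that they conflict at every dataset which violates GARP without containing a cycle made entirely of strict revealed preferences. In this paper we give a simpler proof of that result.\vspace{0.15in}

\noindent {\bf The approximation problem.}\; An example with two observations is enough to show that no index has both properties. The substance of the result lies in the general claim behind the example: \emph{any} dataset without a strict cycle is a limit of GARP-obeying datasets with the same budget sets. This takes an argument, because a bundle may lie on many budget planes at once, and moving it out of one budget set can push it into another.

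Chen, Lanier, and Quah argue by induction. They set one observation aside, perturb the others, and obtain a utility function for the perturbed data from Afriat's Theorem. They then maximize this function on the remaining budget set, move the remaining bundle toward the maximizer, and show by contradiction that no cycle results.\vspace{0.15in}

\noindent {\bf A formula for the perturbation.}\; We move all the bundles at once. To each chosen bundle we add small multiples of the observed bundles that were strictly cheaper when it was chosen, and we scale the sum back to the budget plane. The reason this works is that the sums are the purchases of a bargain hunter, who values each observed bundle at one dollar and buys up the stock of those priced below that. Her surplus ranks the observations consistently with revealed preference, so GARP holds \emph{whatever the original data are}. The absence of strict cycles is needed only to choose the stocks so that, at each observation, the bundle originally chosen dominates the sum.\vspace{0.15in}

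\noindent {\bf Related literature.}\; The three propositions below are, in substance, Propositions 1, 2, and 7 of \citet{clq}, and the definitions are theirs. Our contribution is the construction \eqref{eq:formula} and the resulting proof of the first of these. We know of no earlier proof other than theirs.

Several ingredients are familiar. The bargain hunter has quasilinear utility, and our key inequality is the subgradient inequality for her convex surplus function (see \citet{rockafellar66} and \citet{brown-calsamiglia07}). \citet{dkqs23} rank price vectors by indirect utility in the same way, and they observe that consistency of revealed \emph{price} preference amounts to GARP once bundles are rescaled to a common expenditure. After rescaling, our inequality has the form of the dual Afriat inequalities in \citet{brown-shannon00}. The utility function in \eqref{eq:utility} is a variant of Afriat's lower envelope formula. Our proof does not assume any of these results.

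Acyclicity of the strict revealed preference relation has also been characterized by \citet{dziewulski25}, through approximate utility maximization, and by \citet{depascale-pegon26}, through utility functions that rank every strictly cheaper bundle strictly below the chosen one. Those characterizations keep the data fixed and change the notion of rationalization, whereas here the notion is fixed and the data move.\vspace{0.15in}

\noindent {\bf Organization of paper.}\; Section \ref{sec:main} states and proves the main result and applies it to essential accuracy. Section \ref{sec:loss} records the consequence for loss functions, and Section \ref{sec:conclusion} concludes. The proofs of the two applications are in the appendix.

\section{Utility maximization and goodness-of-fit indices} \label{sec:main}

There are $L \geq 2$ goods. A \emph{purchase dataset} is a finite list $D = (\bs{q}^t, \bs{p}^t)_{t \leq T}$ of bundles $\bs{q}^t \in \rlp \setminus \{\bs{0}\}$ and prices $\bs{p}^t \in \mathbb{R}_{++}^L$. A function $U: \rlp \to \mathbb{R}$ \emph{rationalizes} $D$ if $U(\bs{q}^t) \geq U(\bs{q})$ whenever $\bs{p}^t \cdot \bs{q} \leq \bs{p}^t \cdot \bs{q}^t$. It is \emph{well-behaved} if it is continuous and increasing, where increasing means that $U(\bs{q}) > U(\bs{q}')$ whenever $\bs{q} \geq \bs{q}'$ and $\bs{q} \neq \bs{q}'$. We call $D$ \emph{rationalizable} if some well-behaved function rationalizes it.

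For observations $t$ and $s$, write $t \, R \, s$ if $\bs{p}^t \cdot \bs{q}^s \leq \bs{p}^t \cdot \bs{q}^t$, and $t \, P \, s$ if this inequality is strict. An \emph{RP-cycle} is a chain
\[
t_1 \ R \ t_2 \ R \ \cdots \ R \ t_K \ R \ t_1
\]
in which at least one link belongs to $P$. The cycle is \emph{strong} if all its links belong to $P$, and \emph{weak} otherwise. GARP says that there are no RP-cycles.

A rationalizable dataset obeys GARP. Indeed, if a well-behaved $U$ rationalizes $D$, then $t \, R \, s$ gives $U(\bs{q}^t) \geq U(\bs{q}^s)$, while $t \, P \, s$ gives $U(\bs{q}^t) \geq U(k\bs{q}^s) > U(\bs{q}^s)$ for some $k>1$. We shall not need the converse.

\subsection{Goodness-of-fit indices}

\begin{definition}
A \emph{goodness-of-fit index} is a non-negative function $\tau$ on purchase datasets that vanishes on the rationalizable ones. It is \emph{accurate} if it vanishes nowhere else. It is \emph{continuous} if, for each $T$, it is continuous on $\big((\rlp \setminus \{\bs{0}\}) \times \mathbb{R}_{++}^L\big)^T$.
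\end{definition}

The following variant of Example 1 in \citet{clq} shows our construction in its simplest case.

\begin{example} \label{ex:weak}
Let $\bs{q}^1 = (0,1)$, $\bs{p}^1 = (1,1)$, $\bs{q}^2 = (1,0)$, and $\bs{p}^2 = (1,\tfrac12)$. (If $L>2$, give the other goods quantity $0$ and price $1$.) Then $1 \, R \, 2$ and $2 \, P \, 1$, and $P$ contains no other pair. So the data violate GARP but have no strong RP-cycle. Add a little of the cheaper bundle $\bs{q}^1$ to $\bs{q}^2$ and scale back to the second budget line:
\[
\bs{q}_n^2 = \frac{n\bs{q}^2 + \bs{q}^1}{n + \tfrac12}.
\]
Then $\bs{q}_n^2 \to \bs{q}^2$ and $\bs{p}^1 \cdot \bs{q}_n^2 = (n+1)/(n+\tfrac12) > 1$, so the cycle has been broken.
\end{example}

The same device works for any number of observations.

\begin{proposition}[Chen, Lanier, and Quah] \label{prop:main}
Let $D = (\bs{q}^t, \bs{p}^t)_{t \leq T}$ have no strong RP-cycle. Then there are datasets $D_n = (\bs{q}_n^t, \bs{p}^t)_{t \leq T}$, each obeying GARP and rationalizable, such that $\bs{p}^t \cdot \bs{q}_n^t = \bs{p}^t \cdot \bs{q}^t$ for all $n$ and $t$, and $\bs{q}_n^t \to \bs{q}^t$ for all $t$.

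Consequently, every continuous goodness-of-fit index has $\tau(D) = 0$, even when $D$ violates GARP, and no goodness-of-fit index is both continuous and accurate.
\end{proposition}

\begin{proof}
The first claim is unaffected by rescaling price vectors or renumbering observations. So in proving it we may assume that $\bs{p}^t \cdot \bs{q}^t = 1$ for all $t$ and, since $P$ has no cycles, that $t \, P \, s$ implies $s<t$.\footnote{Sort the observations by how many observations can be reached from each along a chain of one or more $P$-links. If $t \, P \, s$, then $t$ reaches everything that $s$ reaches, and it also reaches $s$, which $s$ does not.} Let $S_t = \{t\} \cup \{s : \bs{p}^t \cdot \bs{q}^s < 1\}$. For a positive integer $n$, with $n^s$ denoting its $s$th power, put
\begin{equation} \label{eq:formula}
\bs{z}^t = \sum_{s \in S_t} n^s \bs{q}^s, \qquad \lambda_t = \bs{p}^t \cdot \bs{z}^t > 0, \qquad \bs{q}_n^t = \frac{\bs{z}^t}{\lambda_t}.
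\end{equation}
Then $\bs{p}^t \cdot \bs{q}_n^t = 1$. As $t$ is the largest element of $S_t$, we have $n^{-t}\bs{z}^t \to \bs{q}^t$ and $n^{-t}\lambda_t \to 1$, so $\bs{q}_n^t \to \bs{q}^t$.

Now fix $n$ and let $v_r = \sum_{s=1}^T n^s \max\{1 - \bs{p}^r \cdot \bs{q}^s, 0\}$. For all $r$ and $t$,
\[
v_r \ \geq \ \sum_{s \in S_t} n^s (1 - \bs{p}^r \cdot \bs{q}^s),
\]
with equality when $r = t$, by the definition of $S_t$. Subtracting the case $r=t$ gives
\begin{equation} \label{eq:key}
v_r - v_t \ \geq \ (\bs{p}^t - \bs{p}^r) \cdot \bs{z}^t \ = \ \lambda_t \, (1 - \bs{p}^r \cdot \bs{q}_n^t).
\end{equation}
Thus, in $D_n$, $r \, R \, t$ implies $v_r \geq v_t$ and $r \, P \, t$ implies $v_r > v_t$. Hence $D_n$ obeys GARP.

Rationalizability can also be read off from \eqref{eq:key}. The function
\begin{equation} \label{eq:utility}
U(\bs{q}) = \min_{r \leq T} \, \max_{s \leq T} \, \big\{ v_r + \lambda_s (\bs{p}^r \cdot \bs{q} - 1) \big\}
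\end{equation}
is well-behaved, since each of the finitely many expressions in braces is. Taking $s = t$ and using \eqref{eq:key} gives $U(\bs{q}_n^t) \geq v_t$. Taking $r = t$ gives $U(\bs{q}) \leq v_t$ whenever $\bs{p}^t \cdot \bs{q} \leq 1$. So $U$ rationalizes $D_n$, and the first claim is proved.

If $\tau$ is a continuous index, it follows that $\tau(D) = \lim_n \tau(D_n) = 0$. This applies to the dataset in Example \ref{ex:weak}, which is not rationalizable, so $\tau$ is not accurate.
\end{proof}

In the language of the introduction, $n^s$ is the stock of bundle $\bs{q}^s$, the vector $\bs{z}^t$ is what the bargain hunter buys at prices $\bs{p}^t$, and $v_t$ is her surplus. She is exactly indifferent about buying $\bs{q}^t$ at those prices, and this is what allows us to put $t$ in $S_t$. The inequality \eqref{eq:key} says that at prices $\bs{p}^r$ she could still have bought $\bs{z}^t$.

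\begin{remark}
The formula also gives a bound that does not depend on the data. For $n \geq 2$ we have $\lambda_t \leq \sum_{s \leq t} n^s \leq n^t/(1 - 1/n)$ and $\bs{z}^t \geq n^t \bs{q}^t$, so
\[
\bs{q}_n^t \geq (1 - 1/n)\, \bs{q}^t.
\]
Thus $D_n$ reallocates at most a fraction $1/n$ of each budget, however many observations and goods there are.
\end{remark}

\subsection{Essential accuracy}

Since continuous indices cannot be accurate, \citet{clq} propose a weaker requirement.

\begin{definition}
An index $\tau$ is \emph{essentially accurate} if every $D$ with $\tau(D) = 0$ is the limit of rationalizable datasets having the same prices and expenditures as $D$.
\end{definition}

Proposition \ref{prop:main} turns this into a condition on cycles.

\begin{proposition} \label{prop:essential}
A goodness-of-fit index is essentially accurate if and only if it is positive on every dataset that has a strong RP-cycle.
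\end{proposition}

The proof is in the appendix. Together, the two propositions show that a continuous and essentially accurate index vanishes precisely on the datasets with no strong RP-cycle.

\section{Loss functions} \label{sec:loss}

Indices are often obtained by fitting a utility function to the data. A \emph{loss function} $Q(U;D)$ is non-negative and equals zero when $U$ rationalizes $D$. It \emph{generates} the index $\tau(D) = \inf_U Q(U;D)$, where $U$ ranges over the well-behaved functions. We call $Q$ \emph{minimizable} if this infimum is attained for every $D$, and \emph{accurate} if, for well-behaved $U$, we have $Q(U;D)=0$ only when $U$ rationalizes $D$. The impossibility result carries over as follows.

\begin{proposition} \label{prop:loss}
The index generated by an accurate and minimizable loss function is not continuous.
\end{proposition}

\section{Conclusion} \label{sec:conclusion}

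Data with only weak RP-cycles can be approximated, on their own budget planes, by the rescaled purchases of a quasilinear consumer. The approximation is given by \eqref{eq:formula}, and inequality \eqref{eq:key} supplies both GARP and a rationalizing utility function. This yields an elementary proof that continuity and accuracy conflict at every such dataset that violates GARP.

\appendix

\section{Appendix}

The two deductions below follow \citet{clq} and are included for completeness.

\begin{proof}[Proof of Proposition \ref{prop:essential}]
Suppose $\tau$ is positive on all datasets with a strong RP-cycle. If $\tau(D) = 0$, then $D$ has no such cycle, and Proposition \ref{prop:main} provides the required sequence.

Conversely, suppose $\tau$ is essentially accurate and $D$ has a strong RP-cycle. The cycle consists of finitely many strict inequalities, so it is present in every dataset sufficiently close to $D$. None of these datasets is rationalizable, and therefore $\tau(D) > 0$.
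\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Let $Q$ be accurate and minimizable, and let $\tau$ be the index it generates. If $\tau(D) = 0$, then $Q(U;D) = 0$ for some well-behaved $U$, and this $U$ rationalizes $D$. So $\tau$ is accurate, and by Proposition \ref{prop:main} it is not continuous.
\end{proof}

\end{document}
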